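\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Force thresholds for sine-Gordon travelling waves]{Force thresholds
for travelling waves in discrete sine-Gordon rings and chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the damped, dc-driven discrete sine-Gordon equation has a
travelling wave at every force above the static depinning force, for arbitrary
damping, coupling and mean spacing. The infimum of the forces which sustain a
wave is positive exactly when the depinning force is positive. This is always
the case on a ring, and the infimum is then of the exact order of the damping
as the damping tends to zero. We also show that the velocity does not
determine the wave. These results settle three questions raised by Katriel.
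\end{abstract}

\maketitle

\section{Introduction}

Arrays of Josephson junctions, chains of coupled pendula and layers of atoms
sliding on a crystal are commonly modelled by the damped, dc-driven discrete
sine-Gordon (or Frenkel-Kontorova) equation \cite{floria,strunz,watanabe}
\begin{equation}\label{sg}
\phi_j''+\Gamma\phi_j'+\sin\phi_j=F+K(\Delta\phi)_j,\qquad j\in\Integer,
\end{equation}
where $(\Delta\phi)_j=\phi_{j+1}-2\phi_j+\phi_{j-1}$, $\Gamma>0$, $K>0$ and
$F\geq0$. A \emph{travelling wave} of spacing $\omega\in\Real$ and velocity
$v>0$ is a solution of the form
\begin{equation}\label{tw}
\phi_j(t)=h(\omega j+vt),\qquad h(z)=z+u(z),\qquad u(z+2\pi)=u(z).
\end{equation}
When $\omega=2\pi m/n$, with integers $m,n\geq1$, these are the travelling
waves of the \emph{ring}
\begin{equation}\label{bc}
\phi_{j+n}=\phi_j+2\pi m .
\end{equation}
When $\omega/2\pi$ is irrational they are the uniform sliding states of an
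infinite incommensurate chain.

A stationary solution $x$ of (\ref{sg}) has spacing $\omega$ if
$\sup_j|x_j-\omega j|<\infty$. We shall compare the two thresholds
\begin{align*}
F_d&=\sup\{F\geq0 : \text{a stationary solution of spacing $\omega$ exists}\},\\
F_0&=\inf\{F\geq0 : \text{a travelling wave of spacing $\omega$ exists}\}.
\end{align*}
The first is the \emph{depinning force}. It depends only on $K$ and $\omega$,
and a ring has stationary solutions exactly when $F\leq F_d$. The second
depends also on $\Gamma$.

Under strong damping the flow preserves a partial order, and the two thresholds
agree. Baesens and MacKay \cite{baesens,mackay} proved, without inertia and then
for
\begin{equation}\label{bm}
\Gamma>2\sqrt{2K+1},
\end{equation}
that a ring has a globally stable travelling wave if and only if it has no
stationary solution. Qin \cite{qin} obtained travelling waves of any spacing
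for $F>F_d$, again assuming that the chain is overdamped.

For weaker damping, Levi \cite{levi} constructed waves on rings at small $K$.
Katriel \cite{katriel} used a fixed-point method to show that on a ring every
velocity occurs for some force, and that a wave with prescribed force $F>0$
exists in three cases: $F>1$; $K$ large and $n\nmid m$; $\Gamma$ small and $K$
bounded. Stability in the underdamped ring is studied in \cite{qxm}. Katriel
asked whether the absence of stationary solutions always implies the existence
of a wave. He conjectured that $F_0>0$ on every ring, and also that there is
only one wave of each velocity. We are not aware of an earlier resolution of
these problems. We answer the question affirmatively, prove the first
conjecture, and disprove the second.

Throughout we write
$$\Omega=2\sqrt K\,|\sin(\omega/2)|,\qquad M=1+4K,$$
with $\Omega^{-2}=\infty$ if $\Omega=0$. Our main result removes the
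overdamping hypothesis from the existence statements of \cite{mackay,qin}.

\begin{theorem}\label{T1}
Let $\Gamma>0$, $K>0$ and $\omega\in\Real$ be arbitrary. For every $F>F_d$
there is a travelling wave of spacing $\omega$. In particular, if
(\ref{sg}), (\ref{bc}) has no stationary solution, then it has a travelling
wave.
\end{theorem}

\begin{theorem}\label{T2}
A travelling wave of spacing $\omega$ exists whenever
$$F>\min\big\{1,\ \Omega^{-2},\ 2\Gamma\sqrt{1+\Omega^2}\big\}.$$
In particular one exists whenever $F>2\Gamma^{2/3}$, for all $K$ and $\omega$.
\end{theorem}

\begin{theorem}\label{T3}
For all $\Gamma>0$, $K>0$ and $\omega\in\Real$,
\begin{equation}\label{two}
\frac{\Gamma F_d^2}{2\Gamma F_d+2\pi M^{3/2}}\ \leq\ F_0\ \leq\
\min\big\{F_d,\ 2\Gamma\sqrt{1+\Omega^2}\big\}.
\end{equation}
Thus $F_0>0$ if and only if $F_d>0$. On every ring $F_0>0$, and, for fixed
$K,m,n$, the ratio $F_0/\Gamma$ stays between two positive constants as
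$\Gamma\to0$.
\end{theorem}

\begin{theorem}\label{T4}
Fix $\Gamma>0$ and a ring with $n\nmid m$. For all sufficiently large $K$, a
travelling wave exists if and only if $F>F_d$.
\end{theorem}

\begin{theorem}\label{T5}
Fix $K>0$ and $\omega\notin2\pi\Integer$. There is $\kappa>0$ such that, for
all sufficiently small $\Gamma$, there are at least $\kappa\Gamma^{-2/5}$
travelling waves of spacing $\omega$ with the same velocity $v=\Omega$ and with
pairwise different forces.
\end{theorem}

Theorem \ref{T2} contains the three cases treated in \cite{katriel}, with
explicit constants, with no restriction on $\Gamma$ when $K$ is large, and with
no restriction on $K$ when $\Gamma$ is small. Theorem \ref{T4} shows that the
threshold in theorem \ref{T1} is exact in a regime where (\ref{bm}) fails.

For irrational $\omega/2\pi$, Qin and Wang \cite{qinwang} proved that $F_d=0$
exactly when the standard map with parameter $1/K$ has a rotational invariant
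circle of rotation number $\omega$. By theorems \ref{T1} and \ref{T3}, the same
criterion decides, for every $\Gamma>0$, whether waves exist at arbitrarily
small forces. For Diophantine $\omega/2\pi$ and large $K$, the KAM theorem
therefore gives waves at every $F>0$. So the positivity of $F_0$ does not extend
from rings to all spacings.

The step which replaces monotonicity of the flow is the following.

\begin{prop}\label{slow}
Fix $\Gamma,K,\omega$. For each $\epsilon>0$ there is $v_0>0$ such that every
travelling wave with $v<v_0$ has $F<F_d+\epsilon$.
\end{prop}

The proofs occupy section \ref{proofs}. Section \ref{discussion} interprets
the results in terms of the velocity-force characteristic and lists problems
which remain open.

\section{Proofs of the results}\label{proofs}

We use the fixed-point formulation of \cite{katriel} to connect slow waves to
fast ones. The comparison principle will be applied only to the stationary
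equation, where it holds regardless of $\Gamma$.

For $2\pi$-periodic functions let $\av{p}$ be the mean and
$\|p\|=\av{|p|^2}^{1/2}$. Put
$\Delta_\omega p(z)=p(z+\omega)-2p(z)+p(z-\omega)$. Then (\ref{tw}) solves
(\ref{sg}) when
\begin{equation}\label{wc}
R:=v^2h''+\Gamma vh'=K\Delta_\omega h-\sin h+F .
\end{equation}
Solutions are smooth, by a bootstrap argument. Translating $z$, we may assume
$\av u=0$ whenever convenient. We average (\ref{wc}), and also its product with
$h'$. Since $\Delta_\omega$ is symmetric and commutes with differentiation,
$\av{h'\Delta_\omega u}=0$, and we obtain the known identities
\cite{strunz,katriel}
\begin{equation}\label{id}
F=\Gamma v+\av{\sin h},\qquad F=\Gamma v\|h'\|^2=\Gamma v(1+\|u'\|^2).
\end{equation}
In particular $0<F$ and $|F-\Gamma v|\leq1$.

\begin{prop}\label{apriori}
Every travelling wave with $\av u=0$ satisfies
$$\sup u^2\leq\frac{4\pi^2F}{\Gamma v},\qquad
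\|R\|^2\leq(M+\Gamma^2)\frac{Fv}{\Gamma},\qquad
\sup\,(v^2h'')^2\leq\frac{2\pi M^{3/2}F}{\Gamma}.$$
\end{prop}

\begin{proof}
The first bound follows from $\sup|u|\leq2\pi\|u'\|$ and (\ref{id}).
Differentiating (\ref{wc}) gives
$v^2h'''+\Gamma vh''=K\Delta_\omega h'-h'\cos h$. The terms on the left are
orthogonal, so $v^2\|h'''\|\leq M\|h'\|$. As $\|h''\|^2\leq\|h'\|\|h'''\|$, we
also have $v\|h''\|\leq M^{1/2}\|h'\|$. Hence
$$\|R\|^2=v^4\|h''\|^2+\Gamma^2v^2\|h'\|^2\leq(M+\Gamma^2)v^2\|h'\|^2.$$
Since $h''$ is periodic and has a zero,
$$\sup(h'')^2\leq2\pi\|h''\|\|h'''\|\leq2\pi M^{3/2}v^{-3}\|h'\|^2.$$
It remains to substitute $\|h'\|^2=F/(\Gamma v)$.
\end{proof}

\vspace{0.3cm}
We next study the stationary equation, which we write as $E(x)+F=0$ with
$E(x)_j=K(\Delta x)_j-\sin x_j$. If $x\leq y$ componentwise, then
\begin{equation}\label{cmp}
E(x)_j\leq E(y)_j+(2K+1)(y_j-x_j)\qquad\text{for all } j.
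\end{equation}
Equivalently, the map $S_F(x)=x+(E(x)+F)/(2K+1)$ preserves order. Its fixed
points are the stationary solutions. From Aubry-Mather theory
\cite{aubry,bangert} we take one fact: at $F=0$ there is a stationary solution
of each spacing $\omega$, and for $\omega=2\pi m/n$ it can be chosen to satisfy
(\ref{bc}).

We first check that
\begin{equation}\label{fd}
F_d\leq\min\{1,\Omega^{-2}\}.
\end{equation}
Take $\psi(z)=z$ and $\beta=1$, or, if $\Omega>0$, take
$\psi(z)=z-\Omega^{-2}\sin z$ and $\beta=\Omega^{-2}$. In the second case
$K\Delta_\omega\psi=\sin z$, so in both cases
$K\Delta_\omega\psi-\sin\psi\geq-\beta$. Let $x$ be stationary with spacing
$\omega$. The function $c\mapsto\inf_j(x_j-\psi(\omega j+c))$ is continuous and
takes both signs, so it vanishes at some $c$. For this $c$, (\ref{cmp}) gives
$$-\beta\leq-F+(2K+1)(x_j-\psi(\omega j+c)).$$
Taking the infimum over $j$ yields $F\leq\beta$, which proves (\ref{fd}).

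The next proposition produces stationary solutions from long approximate ones.
Taking envelopes of translates and iterating a monotone map are standard
devices in Aubry-Mather theory; see \cite{zhou} for related results on
approximate solutions.

\begin{prop}\label{static}
Let $F\geq0$. Suppose that there are $x^k\in\Real^{\Integer}$, numbers
$B_k\geq1$ and integers $N_k$ such that
$$\sup_{j\in\Integer}|x^k_j-\omega j|\leq B_k,\qquad
\frac{N_k}{B_k}\to\infty,\qquad\max_{|j|\leq N_k}|E(x^k)_j+F|\to0 .$$
Then at each force $F'\in[0,F]$ there is a stationary solution of spacing
$\omega$. If $\omega=2\pi m/n$, it can be chosen to satisfy (\ref{bc}).
\end{prop}

\begin{proof}
Let $\epsilon_k=4B_k/N_k$, and let $j_k$ minimize
$x^k_j-\omega j+\epsilon_k|j|$ over $j\in\Integer$. Comparison with $j=0$ gives
$\epsilon_k|j_k|\leq2B_k$, that is, $|j_k|\leq N_k/2$. Put
$\xi^k_i=x^k_{j_k+i}-2\pi l_k$, with $l_k\in\Integer$ chosen so that
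$\xi_0^k\in[0,2\pi)$. By minimality,
\begin{equation}\label{tent}
\xi^k_i\geq\xi^k_0+\omega i-\epsilon_k|i|\qquad(i\in\Integer).
\end{equation}
Moreover $E(\xi^k)_i+F\to0$ uniformly for $|i|\leq N_k/2$, so the second
differences $(\Delta\xi^k)_i$ are uniformly bounded in that range. By
(\ref{tent}), the numbers $\xi^k_{1}-\xi^k_0$ and $\xi^k_{-1}-\xi^k_0$ are
bounded below. Their sum is $(\Delta\xi^k)_0$, so both are bounded. Thus
$\xi^k_i$ is bounded in $k$ for each fixed $i$. A subsequence converges
pointwise to some $\xi$ with
$$E(\xi)+F=0,\qquad \xi_i\geq\xi_0+\omega i\quad(i\in\Integer).$$

The solution $\xi$ need not have spacing $\omega$. We therefore define
$$y_j=\inf\{\xi_{j+a}+2\pi b\ :\ a,b\in\Integer,\ \omega a+2\pi b\geq0\}.$$
The lower bound on $\xi$ gives $y_j\geq\xi_0+\omega j$. The choice $a=-j$,
$b=\lceil\omega j/2\pi\rceil$ gives $y_j\leq\xi_0+\omega j+2\pi$. Each
translate $\eta=(\xi_{j+a}+2\pi b)_j$ in the infimum is a fixed point of $S_F$
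lying above $y$, so $S_F(y)\leq\eta$. Hence $S_{F'}(y)\leq S_F(y)\leq y$.

Let $\underline x$ be the Aubry-Mather solution at zero force, lowered by a
multiple of $2\pi$ so that $\underline x\leq y$. Then
$S_{F'}(\underline x)\geq\underline x$. The iterates of $\underline x$ under
$S_{F'}$ therefore increase and remain below $y$. Their limit is a stationary
solution at force $F'$ with spacing $\omega$. It satisfies (\ref{bc}) if
$\underline x$ does.
\end{proof}

We may apply proposition \ref{static} to exact stationary solutions whose
forces tend to $F_d$, with $N_k\geq kB_k$. This recovers the known fact that
stationary solutions of spacing $\omega$ exist exactly for $F\in[0,F_d]$, and
that on a ring the same is true of stationary solutions satisfying (\ref{bc}).

\begin{proof}[Proof of proposition \ref{slow}]
Otherwise there are waves $h_k=z+u_k$, with $\av{u_k}=0$, whose velocities
$v_k$ tend to $0$ and whose forces satisfy $F_k\geq F_d+\epsilon$. By
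(\ref{id}) the $F_k$ are bounded, and we may assume that $F_k\to F>F_d$. Set
$$N_k=\lceil v_k^{-3/4}\rceil,\qquad B_k=2\pi+\sup|u_k|.$$
By proposition \ref{apriori}, $B_k=O(v_k^{-1/2})$, so $N_k/B_k\to\infty$. The
same proposition gives
$$\Big\langle\sum_{|j|\leq N_k}R_k(\,\cdot+\omega j)^2\Big\rangle
=(2N_k+1)\|R_k\|^2=O(v_k^{1/4}).$$
So there are $z_k\in[0,2\pi]$ with
$\max_{|j|\leq N_k}|R_k(z_k+\omega j)|\to0$. By (\ref{wc}), the configurations
$x^k_j=h_k(z_k+\omega j)$ satisfy $E(x^k)_j+F_k=R_k(z_k+\omega j)$, and
$|x_j^k-\omega j|\leq B_k$. Proposition \ref{static} now yields a stationary
solution of spacing $\omega$ at the force $F>F_d$, a contradiction.
\end{proof}

\vspace{0.3cm}
We come to the existence theorems. Let $Y$ be the space of real
$2\pi$-periodic $L^2$ functions of mean zero. The operator
$L_v=v^2\partial_z^2+\Gamma v\partial_z-K\Delta_\omega$ multiplies $e^{ilz}$ by
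\begin{equation}\label{mu}
\mu_l=-v^2l^2+4K\sin^2(l\omega/2)+i\Gamma vl .
\end{equation}
Since $|\mu_l|\geq\Gamma v|l|$, the inverse $L_v^{-1}$ is compact on $Y$ and
depends continuously on $v>0$ in operator norm. The map
$\mathcal N(u)=\av{\sin(z+u)}-\sin(z+u)$ is continuous from $Y$ into its unit
ball. As in \cite{katriel}, waves with $\av u=0$ correspond to solutions of
\begin{equation}\label{fix}
u=L_v^{-1}\mathcal N(u),
\end{equation}
the force being $\Phi(v,u)=\Gamma v+\av{\sin(z+u)}$.

\begin{prop}\label{cont}
Suppose that for some $v_1>0$ every wave of velocity $v_1$ has force at most
$F$. Then there is a wave with force exactly $F$.
\end{prop}

\begin{proof}
Choose $v_2>\max\{v_1,(F+1)/\Gamma\}$. The right-hand side of (\ref{fix}) is
continuous on $[v_1,v_2]\times Y$ and has relatively compact range. By the
Leray-Schauder continuation theorem \cite{leray}, some connected set of
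solutions $(v,u)$ meets both $v=v_1$ and $v=v_2$. The continuous function
$\Phi$ is at most $F$ where $v=v_1$ and exceeds $F$ where $v=v_2$. It thus
takes the value $F$ on this set.
\end{proof}

\begin{proof}[Proof of theorems \ref{T1} and \ref{T2}]
If $F>F_d$, proposition \ref{slow} verifies the hypothesis of proposition
\ref{cont} for small $v_1$. A ring with no stationary solution has $F>F_d$, as
noted after proposition \ref{static}. This proves theorem \ref{T1}. By
(\ref{fd}) it also gives waves for all $F>\min\{1,\Omega^{-2}\}$.

Now take $v_1=\sqrt{1+\Omega^2}$. Since $|\sin l\theta|\leq|l||\sin\theta|$,
(\ref{mu}) gives $|\mu_l|\geq l^2(v_1^2-\Omega^2)=l^2$. Every solution of
(\ref{fix}) at this velocity therefore has $\|u'\|\leq1$, and by (\ref{id}) its
force is at most $2\Gamma v_1$. Proposition \ref{cont} gives waves for all
$F\geq2\Gamma\sqrt{1+\Omega^2}$.

Finally, with $\Omega_1=\max\{1,\Omega\}$, the minimum in theorem \ref{T2} is
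at most
$$\min\{\Omega_1^{-2},\,2^{3/2}\Gamma\Omega_1\}\leq
(\Omega_1^{-2})^{1/3}(2^{3/2}\Gamma\Omega_1)^{2/3}=2\Gamma^{2/3}.\qedhere$$
\end{proof}

\vspace{0.3cm}
The nonexistence statements rest on the observation that a wave has to overtake
the stationary solution which exists at the force $F_d$.

\begin{prop}\label{touch}
For every travelling wave there is $z_0$ such that $h'(z_0)\geq0$ and
$R(z_0)\leq F-F_d$.
\end{prop}

\begin{proof}
Let $x$ have spacing $\omega$ and satisfy $E(x)+F_d=0$. The function
$D(t)=\sup_j(\phi_j(t)-x_j)$ is finite and Lipschitz, and tends to $\pm\infty$
as $t\to\pm\infty$. Let $t_0$ be its first zero. Choose $j_k$ so that
$\delta_k=x_{j_k}-\phi_{j_k}(t_0)\to0$ and so that $z_k=\omega j_k+vt_0$
converges modulo $2\pi$ to some $z_0$.

For $s\geq0$ we have $\phi_{j_k}(t_0-s)\leq x_{j_k}$, that is,
$h(z_k-vs)-h(z_k)\leq\delta_k$. In the limit $h(z_0-vs)\leq h(z_0)$, so
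$h'(z_0)\geq0$. Since $\phi(t_0)\leq x$, (\ref{wc}) and (\ref{cmp}) give
$R(z_k)\leq F-F_d+(2K+1)\delta_k$, and we let $k\to\infty$.
\end{proof}

We also need $F_d>0$ on rings. This is quoted as known in \cite{katriel}. We
include a proof valid for every $K$, without claiming the statement as new. It
uses Ax's theorem \cite{ax}: if $y_1,\dots,y_r\in s\,\mathbb C[[s]]$, with
$r\geq1$, are linearly independent over $\mathbb Q$, then
$\mathbb C(y_1,\dots,y_r,e^{y_1},\dots,e^{y_r})$ has transcendence degree at
least $r+1$ over $\mathbb C$.

\begin{prop}\label{ring}
If $\omega=2\pi m/n$, then $F_d>0$ for every $K>0$.
\end{prop}

\begin{proof}
On the $n$-dimensional affine space defined by (\ref{bc}), let
$$H(x)=\sum_{j=1}^n\Big[\frac K2(x_{j+1}-x_j)^2-\cos x_j\Big].$$
Its critical points are the solutions of $E(x)=0$. It is unchanged when $2\pi$
is added to all the $x_j$, and is coercive modulo this translation. So it has a
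minimizer $x^*$.

Suppose that $x^*$ is not an isolated critical point. By the curve selection
lemma for real-analytic sets \cite{loj}, there is a nonconstant analytic arc
$x(s)$ of critical points with $x(0)=x^*$. Among the power series
$i(x_j(s)-x_j^*)$, $1\leq j\leq n$, choose a maximal $\mathbb Q$-linearly
independent family $y_1,\dots,y_r$. Then $r\geq1$. The field
$\mathbb F=\mathbb C(y_1,\dots,y_r)$ contains every $x_j(s)$ and has
transcendence degree at most $r$. But $\sin x_j=K(\Delta x)_j\in\mathbb F$, so
each $e^{ix_j}$ is algebraic over $\mathbb F$. Hence so are
$e^{y_1},\dots,e^{y_r}$, contrary to Ax's theorem.

Thus $H>H(x^*)$ on a small sphere centred at $x^*$. For small $F>0$ the
function $H-F\sum_{j=1}^nx_j$ then has a local minimum inside this sphere,
which is a stationary solution at force $F$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T3}]
The upper bound in (\ref{two}) follows from theorems \ref{T1} and \ref{T2}. The
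left-hand side of (\ref{two}) is at most $F_d$, so for the lower bound we need
only consider waves with $F<F_d$. At the point given by proposition
\ref{touch},
$$v^2h''(z_0)\leq R(z_0)\leq F-F_d<0.$$
Proposition \ref{apriori} therefore gives
$$F_d^2-2F_dF\leq(F_d-F)^2\leq2\pi M^{3/2}F/\Gamma,$$
and solving for $F$ proves (\ref{two}). The assertions about rings follow from
proposition \ref{ring}, since $F_d$ does not depend on $\Gamma$.
\end{proof}

\vspace{0.3cm}
\begin{proof}[Proof of theorem \ref{T4}]
In view of theorem \ref{T1} and (\ref{fd}), we must show that for large $K$
every wave with $F\leq1$ has $F>F_d$. It suffices to show that $R$ has no zero.
Indeed, $\av R=\Gamma v>0$, so $R$ is then positive everywhere, and proposition
\ref{touch} gives $F>F_d$.

In this proof $C$ denotes constants depending only on $n$ and $\Gamma$. For an
$n$-periodic sequence $y$, let $|y|$ be its maximum norm, $\bar y$ its mean,
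and $\tilde y=y-\bar y$. On sequences of mean zero, $-K\Delta$ has eigenvalues
$4K\sin^2(\pi l/n)$, $0<l<n$, and eigenvectors independent of $K$. For large
$K$, each mode of $y''+\Gamma y'-K\Delta y=p$ has the Green function
$e^{-\Gamma s/2}\nu^{-1}\sin\nu s$, $s\geq0$, with $\nu\geq\sqrt K/C$. Every
time-periodic solution with $\bar y=0$ thus satisfies
\begin{equation}\label{green}
\sqrt K\,|y(t)|+|y'(t)|\leq C\int_0^\infty e^{-\Gamma s/2}|p(t-s)|\,ds .
\end{equation}

Put $\psi_j=\phi_j-\omega j$, $g_j=\phi_j'$ and $c_j=\cos\phi_j$. Applying
(\ref{green}) to $\tilde\psi$ gives $|\tilde\psi|\leq CK^{-1/2}$ and
$|\tilde g|\leq C$. Also $\bar g'+\Gamma\bar g=F-\overline{\sin\phi}$ gives
$|\bar g|\leq2/\Gamma$. Since $n\nmid m$, we have
$\sum_{j=1}^n\cos(\omega j+\bar\psi)=0$. Consequently
\begin{equation}\label{cc}
|\bar c|\leq CK^{-1/2},\qquad|c'|\leq|g|\leq C .
\end{equation}

Fix any time $t_0$, and define
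$$\|y\|_*=\sup_te^{-\Gamma|t-t_0|/4}|y(t)|,\qquad X=\|g\|_*+\|g'\|_*\in(0,\infty).$$
Differentiating (\ref{sg}) gives $g''+\Gamma g'-K\Delta g=-cg$, the product
being componentwise. We apply (\ref{green}) to $\tilde g$ and to $\tilde g'$,
and use (\ref{cc}) to bound $(cg)'$. This yields
\begin{equation}\label{fl}
\|\tilde g\|_*+\|\tilde g'\|_*\leq CK^{-1/2}X .
\end{equation}
Let $r=g'+\Gamma g$, so that $r_j(t)=R(\omega j+vt)$. We have
$\bar r'=-\bar c\,\bar g-\overline{c\tilde g}$, so
$\|\bar r'\|_*\leq CK^{-1/2}X$ by (\ref{cc}), (\ref{fl}). Integrating from
$t_0$,
$$\|\bar r\|_*\leq|\bar r(t_0)|+CK^{-1/2}X .$$
On the other hand, $\bar g(t)=\int_0^\infty e^{-\Gamma s}\bar r(t-s)\,ds$, so
$\|\bar g\|_*+\|\bar g'\|_*\leq C\|\bar r\|_*$. Together with (\ref{fl}), these
inequalities give $X\leq C|\bar r(t_0)|+CK^{-1/2}X$. For large $K$ we conclude
that $0<X\leq C|\bar r(t_0)|$. Then, by (\ref{fl}) again,
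$$|\tilde r(t_0)|\leq CK^{-1/2}X\leq\tfrac12|\bar r(t_0)|$$
for large $K$. Hence $R(vt_0)=r_0(t_0)\neq0$. The size required of $K$ depends
neither on $t_0$ nor on the wave, so $R$ has no zero.
\end{proof}

\vspace{0.3cm}
It remains to construct many waves of one velocity. A one-harmonic
approximation near the resonance $v=\Omega$ was used formally in \cite{strunz}.
We control the remaining harmonics when the amplitude is large. The use of
oscillatory integrals to find many solutions at resonance is familiar from
Schaaf and Schmitt \cite{schaaf}.

\begin{proof}[Proof of theorem \ref{T5}]
Set $v=\Omega>0$ and $\gamma=\Gamma\Omega$. Here $C$ and all implied constants
depend only on $K$ and $\omega$. For $|l|\geq2$ we have the strict inequality
$|\sin(l\omega/2)|<|l||\sin(\omega/2)|$, and $\sin^2(l\omega/2)/l^2\to0$ as
$|l|\to\infty$. By (\ref{mu}) there is $\delta>0$, independent of $\Gamma$,
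such that
\begin{equation}\label{gap}
|\mu_l|\geq\delta l^2\qquad(|l|\geq2).
\end{equation}
Let $Q$ be the projection onto the Fourier modes with $|l|\geq2$. Let $W$ be
the space of real periodic $H^1$ functions with $Qw=w$, normed by $\|w'\|$. We
seek a wave of the form
$$h(z)=z+\alpha+A\cos z+w(z),\qquad A\geq1,\quad w\in W .$$
Since $L_\Omega\cos z=-\gamma\sin z$, equation (\ref{wc}) holds with
$F=\gamma+\av{\sin h}$ if and only if
\begin{equation}\label{ls}
w=-L_\Omega^{-1}Q\sin h,\qquad\av{\sin h\cos z}=0,\qquad
\av{\sin h\sin z}=\gamma A/2 .
\end{equation}
If the first equation holds, then
$\av{w'\sin h}=-\av{w'L_\Omega w}=-\gamma\|w'\|^2$. The identity
$\av{h'\sin h}=0$ then shows that the third equation is equivalent to
\begin{equation}\label{en}
\av{\sin h}=\gamma\big(A^2/2+\|w'\|^2\big).
\end{equation}

By van der Corput's lemma \cite[Ch.~VIII]{stein},
$\int_0^ze^{iA\cos s}ds=O(A^{-1/2})$ uniformly for $z\in[0,2\pi]$. Integrating
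by parts, we get for periodic $p\in H^1$
\begin{equation}\label{vdc}
|\av{e^{iA\cos z}p}|\leq CA^{-1/2}(\sup|p|+\|p'\|).
\end{equation}
Assume $\|w'\|\leq1$, and let $s_l$ be the Fourier coefficients of $\sin h$.
Then $\sum|s_l|^2\leq1$, and (\ref{vdc}) gives $|s_l|\leq C|l|A^{-1/2}$ for
$l\neq0$. Using (\ref{gap}) and splitting the sum at $|l|=A^{1/3}$, we find
\begin{equation}\label{small}
\|(L_\Omega^{-1}Q\sin h)'\|^2\leq\delta^{-2}\sum_{|l|\geq2}\frac{|s_l|^2}{l^2}
\leq CA^{-2/3}.
\end{equation}
The Bessel function $J_1$ satisfies $\av{e^{iz+iA\cos z}}=iJ_1(A)$, and hence
$\av{e^{iz+iA\cos z}\cos z}=J_1'(A)$. Applying (\ref{vdc}) with
$p=e^{iz}(e^{iw}-1)$ and with $p=e^{iz}(e^{iw}-1)\cos z$, we obtain
\begin{align*}
\av{\sin h}&=J_1(A)\cos\alpha+O(A^{-1/2}\|w'\|),\\
\av{\sin h\cos z}&=J_1'(A)\sin\alpha+O(A^{-1/2}\|w'\|).
\end{align*}

For an integer $k\geq1$ write $A=2\pi k+\pi/4+a$. For $0<\rho\leq1$ consider
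the closed convex set
$$\mathcal D=\{(a,\alpha,w)\ :\ |a|\leq\pi/4,\ |\alpha|\leq\pi/4,\
\|w'\|\leq\rho\}.$$
The classical asymptotics of Bessel functions give
$\sqrt{\pi A/2}\,J_1(A)=\sin a+O(1/k)$ and
$\sqrt{\pi A/2}\,J_1'(A)=\cos a+O(1/k)$. On $\mathcal D$ we thus have
\begin{align*}
G_1&:=\sqrt{\pi A/2}\,\big[\av{\sin h}-\gamma(A^2/2+\|w'\|^2)\big]
=\sin a\cos\alpha+e_1,\\
G_2&:=\sqrt{\pi A/2}\,\av{\sin h\cos z}=\cos a\sin\alpha+e_2,
\end{align*}
where $|e_1|+|e_2|\leq C(k^{-1}+\rho+\gamma k^{5/2})$. We choose $\rho$ and
$\sigma>0$ small, and then $k_0$ large, so that whenever
\begin{equation}\label{range}
k_0\leq k\leq(\sigma/\gamma)^{2/5}
\end{equation}
we have $|e_1|+|e_2|\leq1/2$ and the right-hand side of (\ref{small}) is at
most $\rho^2$. These choices are independent of $\Gamma$.

For $|a|,|\alpha|\leq\pi/4$ we have $|a-\sin a\cos\alpha|\leq\pi/4-1/2$, and
the same holds with $a$ and $\alpha$ interchanged. Therefore the continuous map
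$$(a,\alpha,w)\mapsto\big(a-G_1,\ \alpha-G_2,\ -L_\Omega^{-1}Q\sin h\big)$$
sends $\mathcal D$ into itself. By (\ref{gap}) its last component is bounded in
$H^2$, so its range is relatively compact. Schauder's theorem provides a fixed
point. This solves (\ref{en}) and (\ref{ls}), and so gives a wave of velocity
$\Omega$ with force
$$F=\gamma\big(1+A^2/2+\|w'\|^2\big).$$
Here $A\in[2\pi k,2\pi k+\pi/2]$ and $\|w'\|\leq1$, so different $k$ give
different forces. For small $\Gamma$, at least
$\frac12(\sigma/\Omega)^{2/5}\Gamma^{-2/5}$ integers $k$ satisfy (\ref{range}).
\end{proof}

\section{Discussion and further questions}\label{discussion}

The velocity-force characteristic is the set of pairs $(F,v)$ realized by
travelling waves. Theorem \ref{T1} says that its projection to the $F$-axis
contains $(F_d,\infty)$. Proposition \ref{slow} says that it can approach the
line $v=0$ only at forces not exceeding $F_d$. Theorem \ref{T3} says that on a
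ring it stays a positive distance from the line $F=0$. This last statement
concerns all waves, stable or not. It excludes the possibility, left open in
\cite{katriel}, that on a given ring unstable waves persist down to zero force.

The characteristics computed in \cite{strunz} are graphs over the $v$-axis,
which was the evidence for the uniqueness conjecture. Uniqueness does hold for
$v>1/\Gamma$, by the contraction argument of \cite{katriel}. Theorem \ref{T5}
shows that at small damping it fails on every ring with $n\nmid m$, at every
coupling, and that the number of waves of one velocity has no bound uniform in
$\Gamma$.

Several questions are not answered by our arguments.

\noindent (i) When $2\Gamma\sqrt{1+\Omega^2}<F_d$, waves coexist with
stationary solutions throughout an interval of forces. We do not know whether
every force in $(F_0,F_d]$ carries a wave. Proposition \ref{cont} reaches only
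the connected sets of solutions which extend to large velocities.

\noindent (ii) Does $F_0/\Gamma$ have a limit as $\Gamma\to0$? By (\ref{id}) it
is the infimum of $v\|h'\|^2$ over all waves, which suggests a description in
terms of waves of the undamped chain.

\noindent (iii) The proof of proposition \ref{slow} needs a segment whose
length is large compared with $v^{-1/2}$ and which has $o(v^{-1})$ sites. On a
lattice of dimension two or more these requirements conflict, so incommensurate
waves there call for a different argument.

\noindent (iv) Our theorems say nothing about stability. Katriel's questions on
the existence of a stable wave, and on the relation between the waves of
\cite{levi} and those at large coupling, are not settled here.

\end{document}
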